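\documentclass[10pt,a4paper]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amsfonts,amssymb}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}[section]
\numberwithin{equation}{section}
\allowdisplaybreaks

\newcommand{\er}{\mathbb{R}}
\newcommand{\Sym}{\mathbb{S}}
\newcommand{\dd}{\,{\rm d}}
\newcommand{\eps}{\varepsilon}
\newcommand{\rr}{\varrho}
\newcommand{\EE}{\mathcal{E}}
\newcommand{\FF}{\mathcal{F}}
\newcommand{\JJ}{\mathcal{J}}
\newcommand{\MM}{\mathcal{M}}
\newcommand{\DD}{\mathcal{D}}
\newcommand{\NN}{\mathcal{N}}
\newcommand{\WW}{\mathcal{W}}
\newcommand{\Lip}{{\rm Lip}}
\newcommand{\loc}{{\rm loc}}
\newcommand{\mint}{\mathop{\int\hskip -1.05em -\, \!\!\!}\nolimits}

\title[Uhlenbeck's theorem and nonlocal problems]{Uhlenbeck's theorem fails in nonlocal problems\\ with translation invariant kernels}
\author{Claude}
\date{Autonomous unpublished manuscript}
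\subjclass[2020]{49N60, 35R11, 35J47}
\keywords{Singular minimizers, fractional $p$-Laplace systems, mixed local and nonlocal operators}

\begin{document}

\begin{abstract}
Vector-valued minimizers of functionals of the type
$$
w\mapsto \int_{\er^n}\int_{\er^n}\frac{|w(X)-w(X')|^{p}}{\|X-X'\|_*^{n+sp}}\dd X\dd X'
$$
need not be $C^1$. We give explicit bi-Lipschitz examples for $n=13$, $p$ large and $sp>p-1$, with smooth norms $\|\cdot\|_*$ that tend to the Euclidean one as $p\to\infty$. Adding any positive multiple of $\int|Dw|^p\dd X$ restores the H\"older continuity of the gradient, but no modulus of continuity survives when this term is sent to zero.
\end{abstract}

\maketitle

\section{Introduction}

Vector-valued minimizers of smooth, uniformly convex integrals can be singular \cite{MS,Ne,SY1,SY2}. The classical exception is the case of energies that depend only on the length of the gradient. By Uhlenbeck's theorem \cite{Uh}, minimizers $w\colon\Omega\subset\er^n\to\er^N$ of $\int|Dw|^p\dd X$ have H\"older continuous gradient for $p\ge2$, just as in the scalar case treated by Uraltseva \cite{Ur}. The fractional counterparts of this energy are
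\begin{equation}\label{model}
w\mapsto\int_{\er^n}\int_{\er^n}|w(X+H)-w(X)|^{p}K(H)\dd X\dd H\,,\qquad K(H)\approx |H|^{-n-sp}\,,
\end{equation}
where $0<s<1$ and $K$ is even. They see only the length of the increments of $w$, and their Euler--Lagrange system is
\begin{equation}\label{system}
{\rm P.V.}\int_{\er^n}|u(X)-u(X+H)|^{p-2}\big(u(X)-u(X+H)\big)K(H)\dd H=0\,.
\end{equation}
It is natural to ask whether Uhlenbeck's theorem holds for \eqref{system}.

For $N=1$, gradient regularity came in two stages. At first only H\"older estimates on $u$ were available \cite{BLS,DKP}, and De Filippis and Mingione \cite{DM} reached $C^{1,\alpha}$-regularity for mixed problems, in which a leading local term is added to \eqref{model}. It then turned out that the local term can be dispensed with. Biswas and Topp \cite{BT} proved Lipschitz estimates for general continuous kernels $K$ when $sp>p-1$. For $K(H)=|H|^{-n-sp}$, Giovagnoli, Jesus and Silvestre \cite{GJS} proved $C^{1,\alpha}$-regularity when $2\le p<2/(1-s)$; see \cite{Zh} for $p<2$ and \cite{GJ} for non-zero data. For $N>1$ much less is known. We refer to \cite{BDNS} for boundedness, and to \cite{DMN} and \cite{AB} for partial regularity in nonlocal and mixed systems, respectively. To our knowledge, the question of everywhere gradient regularity for \eqref{system} has so far been undecided. We show that, in the class \eqref{model}, the answer is negative. The model result is

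\begin{theorem}\label{t1}
There exists $p_0>2$ with the following property. If $p\geq p_0$, $s\in(0,1)$ and $sp>p-1$, then there is a norm $\|\cdot\|_*$ on $\er^{13}$, smooth outside the origin, such that system \eqref{system} with
$$
K(H)=\|H\|_*^{-13-sp}
$$
has a bi-Lipschitz weak solution $u\colon\er^{13}\to\er^{13}$ that is not differentiable at any point of a nine-dimensional subspace. As $p\to\infty$, the norms $\|\cdot\|_*$ converge to the Euclidean one in $C^\infty(S^{12})$, uniformly in $s$.
\end{theorem}

Thus for systems, in contrast with the scalar case, the local term of a mixed operator cannot be dispensed with. This is made precise in

\begin{theorem}\label{t2}
Let $p,s,K$ be as in Theorem \ref{t1} and $n=13$. There are Lipschitz maps $f\colon B_1\to\er^n$ and $g\colon\er^n\to\er^n$, the latter with compact support, such that the minimizers $u_\nu\in g+W^{1,p}_0(B_1;\er^n)$ of
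$$
w\mapsto \int_{B_1}\Big[\frac{\nu}{p}|Dw|^p-f\cdot w\Big]\dd X+\frac1p\int_{\er^n}\int_{\er^n}|w(X+H)-w(X)|^{p}K(H)\dd X\dd H
$$
belong to $C^{1,\alpha}_{\loc}(B_1;\er^n)$ for every $\nu>0$, with $\alpha>0$ independent of $\nu$. As $\nu\to0$ they converge in $W^{1,p}(B_1;\er^n)$ to a map that is not differentiable at the origin.
\end{theorem}

Both statements follow from Theorems \ref{t3} and \ref{t4} below. We first describe the mechanism. The counterexamples of Ne\v{c}as \cite{Ne} and of \v{S}ver\'ak and Yan \cite{SY1,SY2} start from the map $x\otimes x/|x|$, or from its traceless part $z(x)$, and use rotational symmetry to reduce the system to a few scalar conditions. We borrow both the map and the reduction. In those papers the conditions are met by designing an integrand that couples directions in the target with directions in the domain. This cannot be done in \eqref{model}, which is invariant under all rotations of the target.

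Here the coupling is produced by the solution itself. We add independent variables $Y$, one for each component of $z$, and consider the shear $(x,Y)\mapsto(x,Y+\tau z(x)/p)$. For large $p$, the $p$-th power of its difference quotient in a direction $(\omega,v)$ is close to $\exp(\tau\, v\cdot\Delta)$, where $\Delta$ is the difference quotient of $z$ in the direction $\omega$. A direction in the domain therefore singles out the component $v\cdot z$ in the target, and the kernel can exploit this. By symmetry the system reduces to two scalar equations, which are linear in $K$. Laplace's method identifies the contribution of a single direction to these equations, and we exhibit three directions whose contributions positively span the plane.

\subsection{Assumptions and results}\label{results}
We write $J(\xi):=|\xi|^{p-2}\xi$, $\delta_Hw(X):=w(X+H)-w(X)$ and
$$
\EE(u,\varphi):=\int_{\er^n}\int_{\er^n}J(\delta_Hu)\cdot\delta_H\varphi\,\dd X\,K(H)\dd H\,.
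$$
As usual, a weak solution to \eqref{system} in $\er^n$ is a map $u\in W^{s,p}_{\loc}(\er^n;\er^N)$ with finite tail, that is $\int|u|^{p-1}(1+|X|)^{-n-sp}\dd X<\infty$, such that $\EE(u,\varphi)=0$ for every $\varphi\in C^\infty_c(\er^n;\er^N)$. The relevant parameter is
\begin{equation}\label{sigma}
\sigma:=2-p(1-s)<2\,,
\end{equation}
the order of the linearized operator. The condition $\sigma>0$ is the one appearing in \cite{GJS}. The condition $\sigma>1$ means $sp>p-1$, and it ensures that Lipschitz maps have finite tail.

Let $\Sym$ be the nine-dimensional space of symmetric, traceless $4\times4$ matrices, with the Frobenius scalar product. We identify $\er^{13}$ with $\er^4\times\Sym$, write $X=(x,Y)$, and set
\begin{equation}\label{themap}
z(x):=\frac{x\otimes x}{|x|}-\frac{|x|}{4}\,I\,,\quad z(0):=0\,,\qquad u(x,Y):=\Big(x,\;Y+\frac{\tau}{p}\,z(x)\Big)\,.
\end{equation}
For every $\tau>0$ the map $u$ is bi-Lipschitz. It is not differentiable at any point of $\{0\}\times\Sym$, because $z$ is even, one-homogeneous and non-zero.

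\begin{theorem}[Singular minimizers]\label{t3}
Let $n=N=13$ and $\sigma_0\in(0,2)$. There exist numbers $\tau,L\ge1$, $p_0>2$ and even, non-negative functions $a_1,a_2,a_3\in C^\infty(S^{12})$, all depending only on $\sigma_0$, with the following property. Whenever $p\ge p_0$, $s\in(0,1)$ and $\sigma\ge\sigma_0$, there are $\lambda_1,\lambda_2,\lambda_3\in[0,L]$ such that the kernel
\begin{equation}\label{kernel}
K(H):=\frac{a(H/|H|)}{|H|^{n+sp}}\,,\qquad a:=1+\lambda_1a_1+\lambda_2a_2+\lambda_3a_3\,,
\end{equation}
and the map $u$ in \eqref{themap} satisfy:
\begin{itemize}
\item[(i)] $K=\|\cdot\|_*^{-n-sp}$ for a norm $\|\cdot\|_*$, whose distance from the Euclidean norm in $C^k(S^{12})$ is at most $c(k,\sigma_0)/p$, for every $k$.
\item[(ii)] If $\sigma>1$, then $u$ is a weak solution to \eqref{system} in $\er^n$.
\item[(iii)] In all cases, let $g$ be a compactly supported Lipschitz map with $g=u$ in $B_2$. There is a Lipschitz map $f\colon B_1\to\er^n$ such that $g$ is the unique minimizer of
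$$
\FF(w):=\frac1p\int_{\er^n}\int_{\er^n}|\delta_Hw|^p\dd X\,K(H)\dd H-\int_{B_1}f\cdot w\dd X
$$
among the maps $w\in W^{s,p}(\er^n;\er^n)$ that agree with $g$ outside $B_1$.
\end{itemize}
\end{theorem}

Note that the ellipticity ratio of $K$ is bounded independently of $p$ and $s$. The positive half of Theorem \ref{t2} is the next statement. Its proof adapts the comparison scheme of \cite{DM} to systems.

\begin{theorem}[Gradient H\"older continuity in mixed systems]\label{t4}
Let $n\ge2$, $N\ge1$, $p\ge2$, $s\in(0,1)$, $\nu>0$ and $f\in L^\infty(\Omega;\er^N)$, where $\Omega\subset\er^n$ is open. Let $K$ be measurable, with $0\le K(H)\le\Lambda|H|^{-n-sp}$. If $u\in W^{1,p}_{\loc}(\Omega;\er^N)\cap W^{s,p}(\er^n;\er^N)$ satisfies
\begin{equation}\label{mixed}
\nu\int_\Omega|Du|^{p-2}Du\cdot D\varphi\dd X+\EE(u,\varphi)=\int_\Omega f\cdot\varphi\dd X
\end{equation}
for every $\varphi\in C_c^\infty(\Omega;\er^N)$, then $Du\in C^{0,\alpha}_{\loc}(\Omega)$ for some $\alpha\equiv\alpha(n,N,p,s)>0$.
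\end{theorem}

The constants in Theorem \ref{t3} do not deteriorate as $s\to1$, and this has consequences for two local functionals. The first is a weighted form of the Korevaar--Schoen energy \cite{KS}. The second is the orthotropic functional, for whose scalar theory we refer to \cite{BB,BBLV}.

\begin{theorem}[Singular minimizers of local functionals]\label{t5}
Let $\tau,p_0$ be given by Theorem \ref{t3} with $\sigma_0=1$, and let $p\ge p_0$. There is a smooth function $a\ge1$ such that $u$ in \eqref{themap} is a local minimizer of
$$
w\mapsto\int\int_{S^{12}}|Dw\,\Theta|^p\,a(\Theta)\dd\Theta\dd X\,.
$$
If in addition $p$ is an even integer, then for some $d$ the functional
$$
w\mapsto\int\sum_{i=1}^d|\partial_iw|^p\dd y
$$
has a Lipschitz local minimizer $w\colon\er^d\to\er^{13}$ that is not $C^1$.
\end{theorem}

\subsection{Possible extensions, open cases}
Theorem \ref{t3} holds in every dimension $n\geq13$. One extends $u$ by the identity in the remaining variables, and replaces the group $O(4)$ used below by $O(4)\times O(n-13)$. Moreover, since $D_Yu$ is constant, the map in Theorem \ref{t1} still solves the system after the addition of a $p$-Laplacian acting in the variables $Y$ only.

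Our results do not decide the case of the Euclidean kernel $K(H)=|H|^{-n-sp}$. The norms in Theorem \ref{t1} approach the Euclidean one only as $p\to\infty$, and the angular factor $a$ is not claimed to be close to a constant. What Theorem \ref{t1} shows is that a proof for the Euclidean kernel, valid for all $p$, must use more than smoothness, homogeneity, translation invariance and ellipticity. We also leave open whether solutions to \eqref{system} are always Lipschitz, and we have not tried to compute $p_0$ or to lower the dimension.

\section{Preliminaries}

\subsection{Notation}
The letter $c$ denotes positive constants that may change from line to line, and $B_r$ is an open ball of radius $r$, centred at the origin unless stated otherwise. We write $(w)_B=\mint_Bw$ for integral averages. In Sections \ref{symm}--\ref{proofmain} we take $n=N=13$, $p>2$ and $0<\sigma<2$, and we set
$$
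\eps:=\tau/p\,,\qquad \kappa:=6-\sigma\in(4,6)\,.
$$
Directions are written as $\Theta=(\omega,v)\in S^{12}$, with $\omega\in\er^4$ and $v\in\Sym$. Points of $S^3\subset\er^4$ are denoted by $\theta$.

\subsection{The map $z$ and its symmetries}\label{symm}
The map $z$ is smooth outside the origin, and $|z|^2=3/4$ on $S^3$. If $\omega=t\theta+\omega^\perp$ with $\omega^\perp\cdot\theta=0$, then
$$
\partial_\omega z(\theta)=t\,z(\theta)+\omega^\perp\otimes\theta+\theta\otimes\omega^\perp\,,\qquad|\partial_\omega z(\theta)|^2=\tfrac34t^2+2|\omega^\perp|^2\,.
$$
Hence $z$ is Lipschitz with constant $\sqrt2$. We denote its difference quotients by
$$
\Delta(x,h,\omega):=\frac{z(x+h\omega)-z(x)}{h}\,,\qquad h>0\,.
$$
The group $O(4)$ acts orthogonally on $\er^{13}$ by $R\cdot(x,Y):=(Rx,RYR^T)$, and $u(R\cdot X)=R\cdot u(X)$. The vectors fixed by the stabilizer of $\theta\in S^3$ are exactly the linear combinations of $(\theta,0)$ and $(0,z(\theta))$. In particular, only the zero vector is fixed by the whole group, and so $\theta$ and $z(\theta)$ have zero mean on $S^3$. We call a function on $S^{12}$ \emph{symmetric} if it is even and invariant under this action.

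\subsection{Rewriting the Euler--Lagrange system}
Let $a$ be smooth and symmetric, and let $K(H)=a(H/|H|)|H|^{-n-sp}$. For $h>0$ and $\Theta\in S^{12}$, the difference quotient
$$
Q(x,h,\Theta):=h^{-1}\delta_{h\Theta}u(X)=\Theta+\eps\,\big(0,\Delta(x,h,\omega)\big)
$$
does not depend on $Y$. Define
\begin{equation}\label{defM}
\MM(x,h):=\int_{S^{12}}J(Q(x,h,\Theta))\,a(\Theta)\dd\Theta\,,\qquad T(x):=-2\int_0^\infty\MM(x,h)\,\frac{\dd h}{h^{\sigma}}\,.
\end{equation}

\begin{lemma}\label{reduction}
The integral defining $T(x)$ converges absolutely for $x\neq0$, and there are $c_1,c_2\in\er$ such that
\begin{equation}\label{formT}
T(x)=|x|^{-\sigma}\big(c_1x,\;c_2z(x)\big)\,.
\end{equation}
Moreover, for all $\varphi\in C_c^\infty(\er^n;\er^n)$ and $0<\rr<\infty$,
\begin{equation}\label{truncated}
\int_{|H|<\rr}\int_{\er^n}J(\delta_Hu)\cdot\delta_H\varphi\dd X\,K(H)\dd H=-2\int_{\er^n}\varphi(X)\cdot\int_0^{\rr}\MM(x,h)\,\frac{\dd h}{h^\sigma}\dd X\,,
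\end{equation}
and the right-hand side tends to $\int T\cdot\varphi\dd X$ as $\rr\to\infty$.
\end{lemma}

\begin{proof}
Constants may here depend on $p$, $\sigma$, $\tau$ and $a$. The map $Q$ is bounded, and it is Lipschitz in $x$ with constant $c/h$. Therefore
\begin{equation}\label{lipM}
|\MM(x,h)-\MM(x',h)|\le c\,|x-x'|/h\,.
\end{equation}
The symmetry of $a$ gives $\MM(Rx,h)=R\cdot\MM(x,h)$. Thus $\MM(0,h)=0$, and $|\MM(x,h)|\le c|x|/h$. If $h\le|x|/2$, then
$$
|Q(x,h,\Theta)+Q(x,h,-\Theta)|=\eps h^{-1}|z(x+h\omega)+z(x-h\omega)-2z(x)|\le c\,h/|x|\,.
$$
As $a$ is even and $J$ is odd, it follows that $|\MM(x,h)|\le c\min\{h/|x|,|x|/h\}$ for all $h>0$. Since $0<\sigma<2$,
\begin{equation}\label{absM}
\int_0^\infty|\MM(x,h)|\,h^{-\sigma}\dd h\le c\,|x|^{1-\sigma}\in L^1_{\loc}(\er^4)\,.
\end{equation}
Now $\MM$ is zero-homogeneous in $(x,h)$, so $T$ is homogeneous of degree $1-\sigma$. Also $T(Rx)=R\cdot T(x)$, so $T(\theta)$ is fixed by the stabilizer of $\theta$. This proves \eqref{formT}.

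The integral on the left of \eqref{truncated} converges absolutely, because $u$ is Lipschitz and $s<1$. A translation gives
\begin{equation}\label{parts}
\int_{\er^n}J(\delta_Hu)\cdot\delta_H\varphi\dd X=-\int_{\er^n}\big[J(\delta_Hu)+J(\delta_{-H}u)\big]\cdot\varphi\dd X\,.
\end{equation}
We pass to polar coordinates $H=h\Theta$, note that $h^{p-1}h^{-n-sp}h^{n-1}=h^{-\sigma}$, and obtain \eqref{truncated} by Fubini's theorem and \eqref{absM}. The last assertion follows from \eqref{absM} too.
\end{proof}

\section{Integral quantities measuring the defect}\label{defect}

We have to choose $a$ so that $c_1=c_2=0$ in \eqref{formT}. In this section we express these two numbers as integrals over the set of directions. Fix a non-negative function $\chi\in C_c^\infty((1,2))$ with $\int\chi(r)\dd r/r=1$, and define $\phi_1,\phi_2\colon\er^4\to\er^{13}$ by
$$
\phi_1(x):=\chi(|x|)|x|^{-\kappa}\,(x,0)\,,\qquad\phi_2(x):=\chi(|x|)|x|^{-\kappa}\,(0,z(x))\,.
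$$
These maps have zero mean and are bounded in $C^2$, uniformly in $\sigma$. Given a Lipschitz map $\JJ\colon S^{12}\times\{A\in\Sym\colon|A|\le2\}\to\er^{13}$, let $\|\JJ\|_{\Lip}$ be the sum of its sup norm and its Lipschitz constant. For $i=1,2$ we set
\begin{align}
I_i(h,\Theta)&:=\int_{\er^4}\JJ\big(\Theta,\Delta(x,h,\omega)\big)\cdot\big(\phi_i(x+h\omega)-\phi_i(x)\big)\dd x\,,\label{defI}\\
\DD[\JJ](\Theta)&:=\int_0^\infty\big(I_1(h,\Theta),I_2(h,\Theta)\big)\,\frac{\dd h}{h^\sigma}\in\er^2\,.\notag
\end{align}
The operator $\DD$ is linear in $\JJ$. We shall apply it to
$$
\JJ_p(\Theta,A):=J\big(\Theta+\eps(0,A)\big)\qquad\mbox{and}\qquad\JJ_\infty(\Theta,A):=e^{\tau\,v\cdot A}\,\Theta\,,
$$
and we abbreviate $\DD_p:=\DD[\JJ_p]$ and $\DD_\infty:=\DD[\JJ_\infty]$. Since $|\Theta+\eps(0,A)|^2=1+2\eps\,v\cdot A+\eps^2|A|^2$ and $\eps=\tau/p$, for every fixed $\tau$ we have
\begin{equation}\label{converge}
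\lim_{p\to\infty}\|\JJ_p-\JJ_\infty\|_{\Lip}=0\,.
\end{equation}

\begin{lemma}\label{bounds}
If $\sigma_0\le\sigma<2$, then for all $\Theta,\Theta'\in S^{12}$
$$
|\DD[\JJ](\Theta)|\le\frac{c\,\|\JJ\|_{\Lip}}{2-\sigma}\,,\qquad|\DD[\JJ](\Theta)-\DD[\JJ](\Theta')|\le\frac{c\,\|\JJ\|_{\Lip}}{2-\sigma}\,|\Theta-\Theta'|^{\sigma_0/2}\,,
$$
with $c\equiv c(\sigma_0)$.
\end{lemma}

\begin{proof}
We may assume $\|\JJ\|_{\Lip}=1$. The quotient $\Delta(x,h,\omega)$ is Lipschitz in $\omega$ with constant $\sqrt2$. For $h\le1$, \eqref{defI} therefore gives
$$
|I_i(h,\Theta)|\le ch\,,\qquad|I_i(h,\Theta)-I_i(h,\Theta')|\le ch\,|\Theta-\Theta'|\,.
$$
For $h\ge1$ we translate and write
$$
I_i(h,\Theta)=\int_{\er^4}\Big[\JJ\Big(\Theta,\frac{z(x)-z(x-h\omega)}{h}\Big)-\JJ\Big(\Theta,\frac{z(x+h\omega)-z(x)}{h}\Big)\Big]\cdot\phi_i(x)\dd x\,.
$$
The bracket is Lipschitz in $\Theta$ with constant $c$, and Lipschitz in $x$ with constant $c/h$. As $\phi_i$ has zero mean, $|I_i(h,\Theta)|\le c/h$. Consequently
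$$
|I_i(h,\Theta)-I_i(h,\Theta')|\le c\min\{1/h,|\Theta-\Theta'|\}\le c\,h^{\sigma_0/2-1}|\Theta-\Theta'|^{\sigma_0/2}\,.
$$
The lemma follows by integrating against $h^{-\sigma}$.
\end{proof}

\begin{lemma}\label{criterion}
The function $\DD_p$ is symmetric. If $a$ is smooth and symmetric, and
\begin{equation}\label{balance}
\int_{S^{12}}\DD_p(\Theta)\,a(\Theta)\dd\Theta=0\,,
\end{equation}
then $T\equiv0$.
\end{lemma}

\begin{proof}
Here $\JJ_p(\Theta,\Delta(x,h,\omega))=J(Q(x,h,\Theta))$. The invariance of $I_i(h,\cdot)$ under $O(4)$ follows from that of $u$ and from $\phi_i(Rx)=R\cdot\phi_i(x)$. The identity $Q(x-h\omega,h,\Theta)=-Q(x,h,-\Theta)$ gives
$$
I_i(h,\Theta)=-\int_{\er^4}\big[J(Q(x,h,\Theta))+J(Q(x,h,-\Theta))\big]\cdot\phi_i(x)\dd x\,,
$$
so that $I_i(h,\cdot)$ is even and $\int I_i(h,\Theta)a(\Theta)\dd\Theta=-2\int\MM(x,h)\cdot\phi_i(x)\dd x$. We integrate against $h^{-\sigma}$. Fubini's theorem applies by \eqref{absM} and the bounds in the proof of Lemma \ref{bounds}. Using \eqref{formT} and $\kappa+\sigma=6$, we find
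$$
\int_{S^{12}}\DD_p\,a\dd\Theta=\Big(\int_{\er^4}T\cdot\phi_1\dd x,\int_{\er^4}T\cdot\phi_2\dd x\Big)=|S^3|\,\Big(c_1,\frac34c_2\Big)\,.\qedhere
$$
\end{proof}

\section{Proof of Theorems \ref{t1} and \ref{t3}}\label{proofmain}

Throughout this section $\sigma_0$ is fixed and $\sigma\in[\sigma_0,2)$. We treat $\sigma$ and $p$ as independent parameters, which determine $s$ through \eqref{sigma}. No constant depends on $\sigma$.

\subsection{Step 1: A scale-free formula}
Fix $\Theta=(\omega,v)\in S^{12}$ and $\tau\ge1$, and define
$$
Z(x):=v\cdot z(x)\,,\qquad W(\xi):=Z(\xi+\omega)-Z(\xi)\,,\qquad\psi(x):=|x|^{-\kappa}\big(\omega\cdot x,\;Z(x)\big)\in\er^2\,.
$$

\begin{lemma}\label{formula}
We have
$$
\DD_\infty(\Theta)=\int_{|\xi|>2}e^{\tau W(\xi)}\big[\psi(\xi+\omega)-\psi(\xi)\big]\dd\xi+\mathcal R\,,\qquad|\mathcal R|\le c(\sigma_0)\,\tau\max_{|\xi|\le2}e^{\tau W(\xi)}\,.
$$
\end{lemma}

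\begin{proof}
We substitute $x=h\xi$ in \eqref{defI}. Since $v\cdot\Delta(h\xi,h,\omega)=W(\xi)$ and $\psi$ is homogeneous of degree $1-\kappa=\sigma-5$,
\begin{equation}\label{scaled}
\DD_\infty(\Theta)=\int_0^\infty\int_{\er^4}e^{\tau W(\xi)}\big[\psi(\xi+\omega)\chi(h|\xi+\omega|)-\psi(\xi)\chi(h|\xi|)\big]\dd\xi\,\frac{\dd h}{h}\,.
\end{equation}
For $|\xi|>2$, the bracket is bounded by $c|\xi|^{-\kappa}$ and vanishes unless $2/3\le h|\xi|\le4$. As $\kappa>4$, we may integrate in $h$ first, and this part of \eqref{scaled} gives the main term.

Let $\mathcal R$ be the part with $|\xi|\le2$. The balls $B_1(0)$ and $B_1(-\omega)$ are contained in $B_2$, and $\psi$ has zero mean on spheres centred at the origin. Hence, for each $h$, the inner integral does not change if we replace the factor $e^{\tau W(\xi)}$ by
$$
e^{\tau W(\xi)}-e^{\tau W(-\omega)}\mathbf 1_{B_1(-\omega)}(\xi)\qquad\mbox{and}\qquad e^{\tau W(\xi)}-e^{\tau W(0)}\mathbf 1_{B_1(0)}(\xi)
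$$
in the first and in the second term, respectively. Put $m:=\max_{\bar B_2}e^{\tau W}$. As $W$ is Lipschitz, the new factors are bounded on $B_2$ by $c\tau m|\xi+\omega|$ and by $c\tau m|\xi|$. Taking absolute values and integrating in $h$, we get
$$
|\mathcal R|\le c\tau m\int_{B_2}\big(|\xi+\omega|^{\sigma-4}+|\xi|^{\sigma-4}\big)\dd\xi\le\frac{c\tau m}{\sigma_0}\,.\qedhere
$$
\end{proof}

\subsection{Step 2: Concentration}
We keep the notation of Step 1 and set
$$
M:=\max_{S^3}\partial_\omega Z\,,\qquad\Gamma:=\{\theta\in S^3\colon\partial_\omega Z(\theta)=M\}\,,\qquad\NN:=\int_{|\xi|>2}e^{\tau W(\xi)}|\xi|^{-\kappa}\dd\xi\,.
$$
Since $|W|\le2$ and $\kappa-4=2-\sigma$,
\begin{equation}\label{lowerN}
(2-\sigma)\,\NN\ge e^{-2\tau}/c\,.
\end{equation}
Note also that, on $S^3$,
\begin{equation}\label{dpsi}
\partial_\omega\psi(\theta)=\Big(|\omega|^2-\kappa(\omega\cdot\theta)^2,\;\;\partial_\omega Z(\theta)-\kappa\,(\omega\cdot\theta)\,Z(\theta)\Big)\,.
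\end{equation}

\begin{lemma}\label{laplace}
Assume that $W<M$ everywhere in $\er^4$, and that $\partial_\omega\psi$ takes a single value $E\equiv E(\kappa)$ on $\Gamma$. Then $\DD_\infty(\Theta)/\NN\to E$ as $\tau\to\infty$, uniformly in $\sigma\in[\sigma_0,2)$.
\end{lemma}

\begin{proof}
For $|\xi|\ge2$ and $\theta=\xi/|\xi|$, homogeneity and Taylor's formula give
\begin{equation}\label{taylor}
|W(\xi)-\partial_\omega Z(\theta)|+\big||\xi|^\kappa[\psi(\xi+\omega)-\psi(\xi)]-\partial_\omega\psi(\theta)\big|\le c/|\xi|\,.
\end{equation}
The function $W$ is continuous and strictly smaller than $M$. Thus, if $W(\xi)$ is close to $M$, then $|\xi|$ is large and, by \eqref{taylor}, $\theta$ is close to $\Gamma$. Given $\eta>0$, we can therefore find $\delta>0$, independent of $\sigma$ and $\tau$, such that
$$
W(\xi)>M-2\delta\quad\Longrightarrow\quad|\xi|>2\quad\mbox{and}\quad\big||\xi|^\kappa[\psi(\xi+\omega)-\psi(\xi)]-E\big|\le\eta\,.
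$$
We split the integral in Lemma \ref{formula} according to whether $W>M-2\delta$ or not. Using $\int_{|\xi|>2}|\xi|^{-\kappa}\dd\xi\le c/(2-\sigma)$, we obtain
$$
|\DD_\infty(\Theta)-\NN E|\le\eta\,\NN+\frac{c(\sigma_0)\,\tau\,e^{\tau(M-2\delta)}}{2-\sigma}\,.
$$
Again by \eqref{taylor}, the set $\{W>M-\delta\}$ contains the part of an open cone lying outside a ball. Hence $\NN\ge e^{\tau(M-\delta)}/[c(\delta)(2-\sigma)]$. We divide by $\NN$, and let first $\tau\to\infty$ and then $\eta\to0$.
\end{proof}

\subsection{Step 3: Three directions}
Let $\{e_i\}$ be the standard basis of $\er^4$. All three directions have $\omega=\alpha e_1$, where $\alpha>0$ is determined in each case by $|\Theta|=1$.

The direction $\Theta_1$ has $v=\alpha(e_1\otimes e_1-I/4)$. Then $Z(x)=\alpha(x_1^2/|x|-|x|/4)$ and
$$
\partial_\omega Z(\theta)=\alpha^2\Big(\frac74\,\theta_1-\theta_1^3\Big)\,.
$$
On $[-1,1]$, the function $7t/4-t^3$ attains its maximum only at $t_*:=\sqrt{7/12}$, with value $7t_*/6>3/4$. So $\Gamma=\{\theta_1=t_*\}$, and $Z=\alpha/3$ on $\Gamma$. By \eqref{dpsi}, $\partial_\omega\psi$ is constant on $\Gamma$ and equal to
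$$
E_1=-\frac{\alpha^2}{12}\Big(7\kappa-12,\;\;2t_*(2\kappa-7)\Big)\,.
$$
For $\kappa\in[4,6]$ both entries of $-E_1$ are positive, and the ratio of the second to the first lies in $[t_*/8,t_*/3]\subset(1/20,1)$.

The directions $\Theta_2$ and $\Theta_3$ have $v=\beta(e_1\otimes e_2+e_2\otimes e_1)/2$, with $\beta=\alpha$ and $\beta=\alpha/20$, respectively. Then $Z(x)=\beta x_1x_2/|x|$ and
$$
\partial_\omega Z(\theta)=\alpha\beta\,\theta_2(1-\theta_1^2)\,.
$$
So $\Gamma=\{e_2\}$, where $\partial_\omega\psi=(\alpha^2,\alpha\beta)$. The resulting vectors $E_2$ and $E_3$ are positive multiples of $(1,1)$ and $(1,1/20)$.

In all three cases $W<M$. Indeed, $W(\xi)$ is the average of the zero-homogeneous function $\partial_\omega Z$ over the segment $[\xi,\xi+\omega]$. Equality would force $x_1/|x|$ to be constant, and equal to $t_*$ or to $0$, along that segment. But $x_1/|x|$ equals $\pm1$ on the axis $\er e_1$, and it is strictly increasing along every other line parallel to $e_1$. Hence Lemma \ref{laplace} applies to $\Theta_1,\Theta_2,\Theta_3$.

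The vector $-E_1$ lies strictly inside the cone generated by $E_2$ and $E_3$. The origin is therefore an interior point of the triangle with vertices $E_1,E_2,E_3$. By compactness there is $\eta>0$ such that
\begin{equation}\label{triangle}
\overline B_{4\eta}\subset{\rm conv}\,\{E_1,E_2,E_3\}\qquad\mbox{for every }\kappa\in[4,6]\,.
\end{equation}

\subsection{Step 4: Choice of the kernel}
Let $\NN_j$ be the number $\NN$ associated with $\Theta_j$. By Lemma \ref{laplace} we can fix $\tau\equiv\tau(\sigma_0)\geq1$ so that
$$
|\DD_\infty(\Theta_j)-\NN_jE_j|\le\eta\,\NN_j\,,\qquad j=1,2,3\,.
$$
Lemma \ref{bounds} and \eqref{lowerN} then yield
$$
|\DD_p(\Theta)-\DD_\infty(\Theta_j)|\le c(\sigma_0)\big(\|\JJ_p-\JJ_\infty\|_{\Lip}+|\Theta-\Theta_j|^{\sigma_0/2}\big)\,\NN_j\,.
$$
By \eqref{converge}, there are $p_0$ and neighbourhoods $\mathcal U_j\subset S^{12}$ of $\Theta_j$, depending only on $\sigma_0$, such that $\|\JJ_p-\JJ_\infty\|_{\Lip}\le1$ for $p\ge p_0$ and
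\begin{equation}\label{near}
|\DD_p(\Theta)-\NN_jE_j|\le3\eta\,\NN_j\qquad\mbox{for }\Theta\in\mathcal U_j\,,\ p\ge p_0\,.
\end{equation}
Take non-negative functions $b_j\in C^\infty_c(\mathcal U_j)$ with unit integral. Let $a_j$ be the average of $b_j$ over the compact group generated by $O(4)$ and $\Theta\mapsto-\Theta$. Each $a_j$ is smooth, non-negative and symmetric. Since $\DD_p$ is symmetric, \eqref{near} gives
$$
\int_{S^{12}}\DD_p\,a_j\dd\Theta=\int_{S^{12}}\DD_p\,b_j\dd\Theta=:\NN_j\tilde E_j\,,\qquad|\tilde E_j-E_j|\le3\eta\,.
$$
Comparing support functions, we see from \eqref{triangle} that $\overline B_\eta\subset{\rm conv}\,\{\tilde E_1,\tilde E_2,\tilde E_3\}$. Hence the vector $E_0:=\int_{S^{12}}\DD_p\dd\Theta$ can be written as
$$
E_0=-\sum_{j=1}^3\mu_j\tilde E_j\,,\qquad0\le\mu_j\le\frac{|E_0|}{\eta}\le\frac{c(\sigma_0)}{2-\sigma}\,,
$$
where the last inequality comes from Lemma \ref{bounds}. We set $\lambda_j:=\mu_j/\NN_j$. By \eqref{lowerN}, $0\le\lambda_j\le L\equiv L(\sigma_0)$. The function $a$ in \eqref{kernel} satisfies \eqref{balance}, and Lemma \ref{criterion} gives
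\begin{equation}\label{Tzero}
T\equiv0\,.
\end{equation}

\subsection{Step 5: Conclusion}
Define $\|H\|_*:=|H|\,a(H/|H|)^{-1/(n+sp)}$, so that $K=\|\cdot\|_*^{-n-sp}$. We have $a\ge1$, the $C^k$-norms of $a$ are bounded in terms of $k$ and $\sigma_0$, and $n+sp>p$. This gives the estimate in (i). After enlarging $p_0$, the Hessian of the two-homogeneous function $\|\cdot\|_*^2$ is positive definite outside the origin. As $a$ is even, $\|\cdot\|_*$ is a norm, and (i) is proved.

If $\sigma>1$, then $u$ has finite tail and $\EE(u,\varphi)$ converges absolutely. Assertion (ii) follows from Lemma \ref{reduction} and \eqref{Tzero}.

To prove (iii), let $\varphi\in C_c^\infty(B_1;\er^n)$. The part of $\EE(g,\varphi)$ with $|H|<1$ involves only the values of $g$ in $B_2$. It is therefore given by \eqref{truncated} with $\rr=1$, and by \eqref{Tzero} we can replace $\int_0^1$ by $-\int_1^\infty$ there. For the part with $|H|>1$ we use \eqref{parts}, with $g$ in place of $u$. We obtain $\EE(g,\varphi)=\int f\cdot\varphi\dd X$, where
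$$
f(X):=2\int_1^\infty\MM(x,h)\,\frac{\dd h}{h^\sigma}-2\int_{|H|>1}J(\delta_Hg(X))\,K(H)\dd H\,.
$$
The first term is Lipschitz by \eqref{lipM}, since $\sigma>0$. The second one is Lipschitz because $g$ is bounded and Lipschitz, and $p>2$. Now $g\in W^{s,p}(\er^n;\er^n)$, and $C_c^\infty(B_1;\er^n)$ is dense in the space of $W^{s,p}$-maps vanishing outside $B_1$. Thus $g$ is a critical point of $\FF$ in the class described in (iii). As $\FF$ is strictly convex on this class, $g$ is its unique minimizer.

Theorem \ref{t3} is proved, and Theorem \ref{t1} follows by taking $\sigma_0=1$.

\section{Proof of Theorems \ref{t2} and \ref{t4}}

We use Uhlenbeck's theorem in the following form \cite{Ha,Uh}. If $p\ge2$ and $\tilde u\in W^{1,p}(B_r;\er^N)$ is $p$-harmonic, then
\begin{equation}\label{uhl}
\sup_{B_{r/2}}|D\tilde u|+r^{\alpha_0}[D\tilde u]_{0,\alpha_0;B_{r/2}}\le c_0\Big(\mint_{B_r}|D\tilde u|^p\dd X\Big)^{1/p}\,,
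\end{equation}
where $c_0$ and $\alpha_0\in(0,1)$ depend only on $n,N,p$.

Let $u$ be as in Theorem \ref{t4}. All balls are now centred at a point $X_0$ with $B_{4R}(X_0)\Subset\Omega$ and $R\le1/4$. Constants may depend on $R$, $\nu$, the data, $\|u\|_{L^p(\er^n)}$ and $\|Du\|_{L^p(B_{4R})}$, so they are locally uniform in $X_0$. For $\lambda\in(0,1/2]$, to be chosen later, we set
$$
\Psi(r):=\Big(\mint_{B_r}|Du|^p\dd X\Big)^{1/p}\,,\quad\mathtt M(r):=1+\sup_{r\le\rr\le4R}\rr^\lambda\Psi(\rr)\,,\quad\vartheta:=\min\Big\{p(1-s),\frac12\Big\}\,.
$$

\subsection{Step 1: Comparison}
For $r\le R$, let $\tilde u\in u+W^{1,p}_0(B_r;\er^N)$ be $p$-harmonic. Extend $w:=u-\tilde u$ by zero, and put $\WW:=(\mint_{B_r}|Dw|^p\dd X)^{1/p}$. We claim that
\begin{equation}\label{comparison}
\WW\le c\,r^{\vartheta_1-\lambda}\,\mathtt M(r)\,,\qquad\vartheta_1:=\vartheta/(p-1)\,.
\end{equation}
By density, $w$ is admissible in \eqref{mixed}. Monotonicity and Poincar\'e's inequality give
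$$
\WW^p\le c\,r\,\WW+c\,|B_r|^{-1}|\EE(u,w)|\,.
$$
We split $\EE(u,w)$ according to the size of $H$.

For $|H|\le r$ we have $\|\delta_Hu\|_{L^p(B_{2r})}\le|H|\|Du\|_{L^p(B_{3r})}$ and $\|\delta_Hw\|_{L^p}\le|H|\|Dw\|_{L^p}$. This range contributes at most $c|B_r|\,r^{p(1-s)}\Psi(3r)^{p-1}\WW$.

Next, let $\rr=2^jr\le R$ with $j\ge0$. Poincar\'e's inequality and a telescoping sum give
$$
\Big(\mint_{B_r}\mint_{B_{4\rr}}|u(X)-u(X')|^p\dd X'\dd X\Big)^{1/p}\le c\sum_{i=0}^{j+2}2^ir\,\Psi(2^ir)\le c\,\rr^{1-\lambda}\,\mathtt M(r)\,.
$$
By H\"older's inequality, the range $\rr<|H|\le2\rr$ contributes at most
$$
c|B_r|\,r\,\WW\,\rr^{-sp}\big[\rr^{1-\lambda}\mathtt M(r)\big]^{p-1}\le c|B_r|\,r\,\rr^{\vartheta-1}\,\WW\,\big[r^{-\lambda}\mathtt M(r)\big]^{p-1}\,,
$$
and the factors $r\rr^{\vartheta-1}$ sum over $j$ to at most $cr^\vartheta$.

Finally, the same telescoping gives $(\mint_{B_r}|u|^p\dd X)^{1/p}\le c\,\mathtt M(r)$. Since $u\in L^p(\er^n;\er^N)$, the range $|H|>R$ contributes at most $c|B_r|\,r\,\WW\,\mathtt M(r)^{p-1}$.

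Altogether $\WW^p\le c\,r^\vartheta\,\WW\,[r^{-\lambda}\mathtt M(r)]^{p-1}$, which is \eqref{comparison}.

\subsection{Step 2: Iteration}
Let $\delta\le1/2$. By \eqref{uhl} and the minimality of $\tilde u$, we have $\Psi(\delta r)\le c_0\Psi(r)+\delta^{-n/p}\WW$. Then \eqref{comparison} gives
$$
(\delta r)^\lambda\Psi(\delta r)\le\big(c_0\delta^\lambda+c\,\delta^{-n/p}r^{\vartheta_1}\big)\mathtt M(r)\le\tfrac12\,\mathtt M(r)\qquad\mbox{for }r\le r_0\,,
$$
provided we choose first $\delta$ and then $r_0\le R$ small enough. As $\mathtt M$ is finite and non-increasing, it follows that $\mathtt M(r)\le\mathtt M(\delta r_0)+\mathtt M(r)/2$ for $r\le\delta r_0$. Hence $\mathtt M\le c(\lambda)$. Using \eqref{uhl} and \eqref{comparison} once more, for $t\le r/2$ we get
$$
\Big(\mint_{B_t}|Du-(Du)_{B_t}|^p\dd X\Big)^{1/p}\le c(\lambda)\Big[\Big(\frac tr\Big)^{\alpha_0}+\Big(\frac rt\Big)^{n/p}r^{\vartheta_1}\Big]r^{-\lambda}\,.
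$$
Take $\mu:=\vartheta_1/(\alpha_0+n/p)$, $\lambda:=\mu\alpha_0/2$ and $t:=r^{1+\mu}/2$. The right-hand side is then at most $ct^\alpha$, with $\alpha:=\mu\alpha_0/(2+2\mu)$. Theorem \ref{t4} follows from Campanato's characterization of H\"older continuity.

\subsection{Step 3: Vanishing local term}
We now prove Theorem \ref{t2}. Take $g$, $f$ and $\FF$ as in Theorem \ref{t3}(iii). The minimizers $u_\nu$, extended by $g$ outside $B_1$, exist by the direct method. They solve \eqref{mixed}, so Theorem \ref{t4} applies to them. Comparing $u_\nu$ with $g$, and using $\FF(g)\le\FF(u_\nu)$, we find
$$
\|Du_\nu\|_{L^p(B_1)}\le\|Dg\|_{L^p(B_1)}\,,\qquad\FF(u_\nu)\le\FF(g)+\frac\nu p\|Dg\|^p_{L^p(B_1)}\,.
$$
By lower semicontinuity, every weak limit of $u_\nu$ in $W^{1,p}$ as $\nu\to0$ minimizes $\FF$, and hence equals $g$. The first inequality then makes the convergence strong. Since $g$ coincides in $B_2$ with the map \eqref{themap}, it is not differentiable at the origin.

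\section{Proof of Theorem \ref{t5}}

Fix $p\ge p_0$ and let $s\to1$, so that $\sigma\to2$. The map $u$ in \eqref{themap} does not depend on $s$. Along a sequence the coefficients $\lambda_j\in[0,L]$ converge, and we denote by $a$ the limit of the corresponding functions in \eqref{kernel}. For $\varphi\in C_c^\infty(\er^{13};\er^{13})$ and $b\in\{1,a_1,a_2,a_3\}$, set
$$
P_b(h):=\int_{S^{12}}b(\Theta)\int_{\er^{13}}J(Q(x,h,\Theta))\cdot\frac{\delta_{h\Theta}\varphi}{h}\dd X\dd\Theta\,.
$$
Then $|P_b(h)|\le c\min\{1,1/h\}$, and the limit $P_b(0+)$ exists by dominated convergence. Therefore
$$
\lim_{\sigma\to2}\,(2-\sigma)\int_0^\infty P_b(h)\,h^{1-\sigma}\dd h=P_b(0+)=\int_{S^{12}}b(\Theta)\int_{\er^{13}}J(Du\,\Theta)\cdot D\varphi\,\Theta\dd X\dd\Theta\,.
$$
Passing to the limit in $(2-\sigma)\EE(u,\varphi)=0$, we see that $u$ solves the Euler--Lagrange system of the convex integrand
$$
F(\xi):=\int_{S^{12}}|\xi\Theta|^p\,a(\Theta)\dd\Theta\,,\qquad\xi\in\er^{13\times13}\,.
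$$
Thus $u$ is a local minimizer, and the first assertion is proved.

If $p$ is an even integer, then $|\xi\Theta|^p$ is a linear function of the tensor $\Theta^{\otimes p}$. By Carath\'eodory's theorem, there are finitely many vectors $H_1,\dots,H_d\in\er^{13}$ such that $\int\Theta^{\otimes p}a(\Theta)\dd\Theta=\sum_iH_i^{\otimes p}$. So $F(\xi)=\sum_i|\xi H_i|^p$ for every $\xi$. Since $F(\xi)>0$ for $\xi\ne0$, the linear map $\Pi y:=\sum_iy_iH_i$ sends $\er^d$ onto $\er^{13}$. Hence $w:=u\circ\Pi$ is Lipschitz and not $C^1$.

Given $\varphi\in C_c^\infty(\er^d;\er^{13})$, let $\bar\varphi\in C_c^\infty(\er^{13};\er^{13})$ be the density of the push-forward of $\varphi\dd y$ under $\Pi$. The push-forward of $\partial_i\varphi\dd y$ has density $D\bar\varphi\,H_i$. Consequently
$$
\int_{\er^d}\sum_{i=1}^dJ(\partial_iw)\cdot\partial_i\varphi\dd y=\int_{\er^{13}}\sum_{i=1}^dJ(Du\,H_i)\cdot D\bar\varphi\,H_i\dd X=0\,.
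$$
By convexity $w$ is a local minimizer of the orthotropic functional, and the proof is complete.

\begin{thebibliography}{99}

\bibitem{AB} C.~A. Antonini, P. Baroni, Partial regularity for vectorial local-nonlocal problems. arXiv:2607.15795.

\bibitem{BDNS} L. Behn, L. Diening, S. Nowak, T. Scharle, The De Giorgi method for local and nonlocal systems. Preprint (2024).

\bibitem{BT} A. Biswas, E. Topp, Lipschitz regularity of fractional $p$-Laplacian. arXiv:2504.09457.

\bibitem{BB} P. Bousquet, L. Brasco, $C^1$ regularity of orthotropic $p$-harmonic functions in the plane. \emph{Anal. PDE} 11 (2018).

\bibitem{BBLV} P. Bousquet, L. Brasco, C. Leone, A. Verde, On the Lipschitz character of orthotropic $p$-harmonic functions. \emph{Calc. Var. Partial Differential Equations} 57 (2018).

\bibitem{BLS} L. Brasco, E. Lindgren, A. Schikorra, Higher H\"older regularity for the fractional $p$-Laplacian in the superquadratic case. \emph{Adv. Math.} 338 (2018).

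\bibitem{DM} C. De Filippis, G. Mingione, Gradient regularity in mixed local and nonlocal problems. \emph{Math. Ann.} 388 (2024).

\bibitem{DMN} C. De Filippis, G. Mingione, S. Nowak, Partial regularity in nonlocal systems I. Preprint (2025).

\bibitem{DKP} A. Di Castro, T. Kuusi, G. Palatucci, Local behavior of fractional $p$-minimizers. \emph{Ann. Inst. H. Poincar\'e Anal. Non Lin\'eaire} 33 (2016).

\bibitem{GJ} D. Giovagnoli, D. Jesus, H\"older gradient estimates for $(s,p)$-Poisson equations with measurable and H\"older data. arXiv:2610.12012.

\bibitem{GJS} D. Giovagnoli, D. Jesus, L. Silvestre, $C^{1+\alpha}$ regularity for fractional $p$-harmonic functions. arXiv:2509.26565.

\bibitem{Ha} C. Hamburger, Regularity of differential forms minimizing degenerate elliptic functionals. \emph{J. Reine Angew. Math.} 431 (1992).

\bibitem{KS} N. Korevaar, R. Schoen, Sobolev spaces and harmonic maps for metric space targets. \emph{Comm. Anal. Geom.} 1 (1993).

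\bibitem{MS} C. Mooney, O. Savin, Some singular minimizers in low dimensions in the calculus of variations. \emph{Arch. Ration. Mech. Anal.} 221 (2016).

\bibitem{Ne} J. Ne\v{c}as, Example of an irregular solution to a nonlinear elliptic system with analytic coefficients and conditions for regularity. In: \emph{Theory of Nonlinear Operators}, Akademie-Verlag, Berlin (1977).

\bibitem{SY1} V. \v{S}ver\'ak, X. Yan, A singular minimizer of a smooth strongly convex functional in three dimensions. \emph{Calc. Var. Partial Differential Equations} 10 (2000).

\bibitem{SY2} V. \v{S}ver\'ak, X. Yan, Non-Lipschitz minimizers of smooth uniformly convex functionals. \emph{Proc. Natl. Acad. Sci. USA} 99 (2002).

\bibitem{Uh} K. Uhlenbeck, Regularity for a class of non-linear elliptic systems. \emph{Acta Math.} 138 (1977).

\bibitem{Ur} N.~N. Uraltseva, Degenerate quasilinear elliptic systems. \emph{Zap. Nau\v{c}n. Sem. LOMI} 7 (1968).

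\bibitem{Zh} C. Zhang, Gradient H\"older regularity for singular fractional $p$-Laplace equations. arXiv:2608.16243.

\end{thebibliography}

\end{document}
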